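\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\hmu}{\hat\mu}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title[Closed orbits of dynamically convex Reeb flows]
{Closed Orbits of Dynamically Convex Reeb Flows:
A Finite-Dimensional Proof of the Multiplicity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}ineli, Ginzburg and G\"urel used symplectic homology to show that a
dynamically convex Reeb flow on a star-shaped hypersurface in $\R^{2n}$
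has at least $n$ prime closed orbits, and that the number is $n$ or
infinity in the non-degenerate, centrally symmetric case. We give a
short proof of both theorems without Floer theory. When there are
finitely many prime orbits, the negative sets of the reduced action
functional turn out to be mod $2$ homology spheres, and the orbits are
counted by the growth of their dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $M$ be the smooth boundary of a star-shaped domain in $\R^{2n}$,
$n\geq 2$. The Reeb flow on $M$ has a closed orbit, \cite{Ra}, and it is
conjectured always to have at least $n$ prime ones, as it does on an
ellipsoid. For convex $M$ this is known as Ekeland's conjecture,
\cite{Ek}. Long and Zhu \cite{LZ} found $\lfloor n/2\rfloor+1$ orbits on
every strictly convex hypersurface, and $n$ orbits in the non-degenerate
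case. Convexity was later relaxed to dynamical convexity, a condition
introduced in \cite{HWZ}; see \cite{GK} for non-degenerate flows and
\cite{DL,GG} for the bound $\lceil n/2\rceil+1$ in general. The bound
$n$ for all dynamically convex flows is a theorem of \c{C}ineli,
Ginzburg and G\"urel, \cite{CGG1}. The later papers \cite{CGG2,CGG3}
build on their argument, and \cite{FZ} weakens the index hypothesis for
non-degenerate flows. We know of no second proof in the degenerate case.

The proof in \cite{CGG1} has two halves. The first shows that filtered
symplectic homology is one-dimensional when the number of prime orbits
is finite. It combines index recurrence with the Floer-theoretic Smith
inequality, \cite{Se,ShZ}, and with the bound on bar lengths due to Irie
and Ginzburg--Shon, \cite{GS}; the last two ingredients had been paired
in a similar way by Shelukhin, \cite{Sh}. The second half follows the
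lowest homologically visible orbit through a recurrence event. It uses
equivariant symplectic homology, its spectral invariants, and several
comparison and iteration theorems for local Floer-type homology.

We keep this plan, which is due to the authors of \cite{CGG1}, and carry
it out with one function on a finite-dimensional sphere and with
coefficients in $\F_2$. The argument becomes simpler in four places.
\begin{itemize}
\item The sublevel set at time $t$ is literally the fixed point set of a
  cyclic group acting on the sublevel set at time $kt$. Hence Smith's
  original theorem applies.
\item The bound on bar lengths is proved by inserting a circle into a
  loop and completing a square (Lemma \ref{lem:vanish}).
\item A single lemma of Gromoll--Meyer type (Lemma \ref{lem:iterate})
  controls both the visibility and the degree of an iterate. Equivariant
  homology and spectral invariants are not needed.
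\item The indices at a recurrence event are made divisible by a large
  integer. This removes the need to sort orbits by the ratio of action
  to mean index, or to prove that this ratio is constant.
\end{itemize}
The closest precedent for such a passage to finite dimensions is Allais'
proof of Shelukhin's theorem for $\C P^n$ by generating functions and
classical Smith theory, \cite{Al}. Studying the sign of a homogeneous
function on a sphere is an idea familiar from Givental's work,
\cite{Gi}.

Four classical tools are quoted, and each is stated where it is used:
the saddle point reduction with its Morse index formula, Morse theory for
isolated critical circles, Smith's theorem, and Long's iteration formula
and inequality. No result of \cite{CGG1} is used.

Section \ref{sec:sublevel} constructs the sublevel sets and establishes
their properties. Section \ref{sec:index} states what we need about
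indices. The theorems are proved in Section \ref{sec:proofs}, and the
recurrence lemma in Section \ref{sec:recurrence}.

\subsection{Main results}
Closed orbits which differ by a time shift are identified. We write
$y^k$ for the $k$th iterate of a closed orbit $y$, and call $y$
\emph{prime} if it is not a higher iterate of another orbit. Let $\CA(y)$
be the period of $y$, let $P_y$ be its linearized return map on the
contact hyperplane, and set $\nu(y)=\dim\ker(P_y-1)$. The flow is
\emph{non-degenerate} if $\nu(y)=0$ for all $y$. By $\mu_-(y)$ we denote
the lower semicontinuous extension of the Conley--Zehnder index $\mu$,
computed with a capping disk in $M$. The flow is \emph{dynamically
convex} if $\mu_-(y)\geq n+1$ for all $y$.

In a non-degenerate flow, a prime orbit $x$ is \emph{alternating} if
$P_x$ has an odd number of eigenvalues in $(-1,0)$, counted with
multiplicity. The even iterates of alternating orbits are \emph{bad},
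and all other orbits are \emph{good}. The indices $\mu(x^k)$ and $\mu(x)$
have the same parity exactly when $x^k$ is good; see \cite{SZ}.

The first two theorems are Theorems A and B of \cite{CGG1}.

\begin{TheoremX}[Multiplicity]\label{thm:A}
Let the Reeb flow on $M$ be dynamically convex, with a finite number $r$
of prime closed orbits.
\begin{itemize}
\item[(M1)] We have $r\geq n$.
\item[(M2)] If the flow is non-degenerate, then exactly $n$ prime orbits
  are non-alternating, and $\mu\equiv n+1 \pmod 2$ for all prime orbits
  and hence for all good orbits.
\end{itemize}
In particular, every dynamically convex Reeb flow on $M$ has at least
$n$ prime closed orbits.
\end{TheoremX}

The parity assertion in \cite{CGG1} is likewise about good orbits; see
\cite[Sect.\ 2.2]{CGG3}.

\begin{TheoremX}[HZ-conjecture]\label{thm:B}
In the setting of Theorem \ref{thm:A}, suppose that the flow is
non-degenerate and $M=-M$. Then $r=n$, and every prime orbit $x$ is
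non-alternating and symmetric, i.e., $x(t+\CA(x)/2)=-x(t)$.
\end{TheoremX}

In Section \ref{sec:reduction} we define, for $N\in\N$ and $t$ below a
threshold $t_N$ proportional to $N$, an open subset $X^N_t$ of a sphere
of trigonometric polynomials of degree $N$. Both theorems follow from
the next one, which takes the place of \cite[Thm.\ C]{CGG1}.

\begin{TheoremX}\label{thm:C}
In the setting of Theorem \ref{thm:A}, the space $X_t^N$ has the mod $2$
homology of a sphere whenever $t\in(0,t_N)$ is not the period of a closed
orbit.
\end{TheoremX}

We do not identify the homology of $X^N_t$ with symplectic homology, and
we do not reprove the further results of \cite{CGG1} on barcodes and
on the comparison with ellipsoids.

\section{Sublevel sets of the action}\label{sec:sublevel}

\subsection{Conventions and notation}
From now on the prime orbits are $x_1,\dots,x_r$, with periods
$a_1,\dots,a_r$, and $\CS=\bigcup_j a_j\N$. Homology is taken over
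$\F_2$. Dynamical convexity is not used before Section \ref{sec:proofs}.

Identify $\R^{2n}$ with $\C^n$ and let $J$ be multiplication by
$\sqrt{-1}$. The contact form on $M$ is $\langle Jz,dz\rangle/2$. Let $H$
be the positively $2$-homogeneous function with $M=\{H=1\}$. It is $C^1$,
and smooth away from the origin. Fix $\kappa,\Lambda>0$ such that
\[
H(z)\geq \kappa|z|^2/2\quad\text{and}\quad
\nabla H\text{ is $\Lambda$-Lipschitz.}
\]
The flow $\varphi^t$ of $J\nabla H$ commutes with positive dilations and
restricts to the Reeb flow on $M$. Its linearization preserves the
contact structure and also the frame $(z,J\nabla H(z))$ of the symplectic
complement. The constant path in $\operatorname{Sp}(2)$ has $\mu_-=-1$.
Therefore the linearized flow $\Gamma_y$ in $\C^n$ along a closed orbit
$y$ satisfies
\begin{equation}\label{eq:ambient}
\Gamma_y(\CA(y))=P_y\oplus\mathrm{id}_{\R^2},\qquad
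\mu_-(\Gamma_y)=\mu_-(y)-1 .
\end{equation}

\subsection{Finite-dimensional reduction}\label{sec:reduction}
We work with $W^{1,2}$ loops $z\colon S^1=\R/\Z\to\C^n$. Inner products,
norms and gradients are those of $L^2$. The operator $D=-J\,d/ds$ acts on
the $k$th Fourier mode as multiplication by $2\pi k$. Fix $N\in\N$. Let
$E$ be the span of the modes $|k|\leq N$, let $\Pi$ be the orthogonal
projection to $E$, and let $S$ be the unit sphere of $E$. Let
$E_\pm\subset W^{1,2}$ be the closed spans of the modes $\pm k>N$. Set
\[
t_N=2\pi N/\Lambda .
\]
A \emph{weight} is a function $\gamma\in L^\infty(S^1)$ with
$0\leq\gamma\leq t_N$. Except in Lemma \ref{lem:vanish}, our weights are
constants $t$. Put
\[
F_\gamma(z)=\frac12\langle Dz,z\rangle-\int_0^1\gamma(s)H(z(s))\,ds,
\qquad \nabla F_\gamma(z)=Dz-\gamma\nabla H(z).
\]

We recall the saddle point reduction of \cite{Am,AZ}. For $v\in E$, the
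map
\[
w\mapsto D^{-1}(1-\Pi)\big(\gamma\nabla H(v+w)\big)
\]
is a contraction of $E^\perp\subset L^2$, with constant $N/(N+1)$. Hence
there is a unique loop $z=z_\gamma(v)$ with $\Pi z=v$ and
$\nabla F_\gamma(z)\in E$. The functional $F_\gamma$ is convex along $E_+$
and concave along $E_-$, so that
\begin{equation}\label{eq:minmax}
f_\gamma(v):=F_\gamma\big(z_\gamma(v)\big)
=\inf_{w_+\in E_+}\,\sup_{w_-\in E_-}F_\gamma(v+w_++w_-).
\end{equation}
This function has the following properties.

\begin{itemize}
\item[(F1)] It is $2$-homogeneous in $v$ and $C^1$ in $(\gamma,v)$, with
  $\nabla f_\gamma(v)=\nabla F_\gamma(z_\gamma(v))$. Its critical points
  thus correspond to the loops
  $z(s)=\varphi^{\int_0^s\gamma}(z(0))$. If $\int\gamma$ is positive and
  not in $\CS$, the only critical point is $0$.

\item[(F2)] For a constant weight, $f_t$ is invariant under the
  $S^1$-action by time shifts. We have
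  $f_0(v)=\langle Dv,v\rangle/2$, and
  $\partial_tf_t(v)=-\int H(z_t(v))<0$ for $v\neq0$. By the implicit
  function theorem, $f$ is smooth in $(t,v)$ wherever the loop $z_t(v)$
  avoids the origin.

\item[(F3)] If $\zeta$ is a loop and
  $F_{\gamma'}(z+\zeta)\leq F_\gamma(z)-c$ for all $z$, then
  $f_{\gamma'}(v+\Pi\zeta)\leq f_\gamma(v)-c$ for all $v$. This follows
  from \eqref{eq:minmax}. In particular, $f_{\gamma'}\leq f_\gamma$ when
  $\gamma'\geq\gamma$.

\item[(F4)] Write $z^{[k]}(s)=z(ks)$. Let $N'\geq kN$, and mark the
  objects built from $N'$ with a prime. Then at
  $v'=\Pi'\big(z_t(v)^{[k]}\big)$ we have
  \[
  f'_{kt}(v')=kf_t(v),\qquad
  \nabla f'_{kt}(v')=k\big(\nabla f_t(v)\big)^{[k]} .
  \]
  Indeed, the same identities hold for $F$ at $z=z_t(v)$ and $z^{[k]}$.
  Hence $\nabla F_{kt}(z^{[k]})\in E'$, which means that
  $z^{[k]}=z'_{kt}(v')$.
\end{itemize}

Define
\[
X_\gamma=X^N_\gamma=\{v\in S\mid f_\gamma(v)<0\}.
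\]
The sets $X_t$ increase with $t$, and for $t>0$ they contain the constant
loops in $S$. When $N'=kN$ in (F4), we have $v'=v^{[k]}$, and these
vectors form the fixed subspace of $\Z_k\subset S^1$ in $E'$. Hence
\begin{equation}\label{eq:fixed}
\big(X^{kN}_{kt}\big)^{\Z_k}\cong X^N_t .
\end{equation}

\subsection{Filtered homology}
For $0<t<t_N$, set
\[
V^t_m=\widetilde{\Ho}_{m+q}(X_t),\qquad\text{where } q=n(2N+1)-1 .
\]

\begin{Lemma}\label{lem:start}
For $t<2\pi/\Lambda$, the space $V^t$ is one-dimensional and lies in
degree $n$.
\end{Lemma}

\begin{proof}
Split $v=v_++v_-$ into the modes $k>0$ and $k\leq0$. Since
$t\Lambda<2\pi$, the functional $F_t$ is convex along the span of all
positive modes. By \eqref{eq:minmax}, $f_t$ is convex in $v_+$. It
vanishes to first order at $0$, so $f_t(v_+)\geq0$. Also
$f_t(v_-)<f_0(v_-)\leq0$ for $v_-\neq0$. Thus shrinking $v_+$ to zero
retracts the cone $\{f_t<0\}$ onto $\{v_+=0,\ v_-\neq0\}$. This is
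homotopy equivalent to a sphere of dimension $2n(N+1)-1=q+n$.
\end{proof}

The next lemma is our substitute for the bound on bar lengths. Set
$C=1+2\pi/\kappa$, and note that $C$ does not depend on $N$.

\begin{Lemma}[Uniform vanishing]\label{lem:vanish}
If $t>0$ and $t+C\leq t'<t_N$, then the inclusion $X_t\to X_{t'}$ is
null-homotopic.
\end{Lemma}

\begin{proof}
After increasing $t$ a little, we may assume that $t\notin\CS$ and
$t'-t>2\pi/\kappa$. Let $\delta=1-t/t'$. Let $\gamma$ be equal to $0$ on
$[0,\delta]$ and to $t'$ on the rest of the circle. The weights
$\gamma_\sigma=(1-\sigma)t+\sigma\gamma$, $\sigma\in[0,1]$, all have
integral $t$. By (F1) and Euler's identity, $0$ is a regular value of
every $f_{\gamma_\sigma}|_S$. Hence there is an isotopy of $S$, starting
at the identity, which carries $X_t$ into $X_{\gamma_\sigma}$ at time
$\sigma$. Moreover, $X_{\gamma_\sigma}\subset X_{t'}$ because
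$\gamma_\sigma\leq t'$. It therefore suffices to contract $X_\gamma$
inside $X_{t'}$.

Take a unit vector $e\in\C^n$. Let $\zeta(s)=\exp(2\pi sJ/\delta)e-e$ on
$[0,\delta]$ and $\zeta=0$ elsewhere. Then
$\langle D\zeta,\zeta\rangle=2\pi$ and $\|D\zeta\|^2=4\pi^2/\delta$. For
any loop $z$ and any $\sigma\in\R$, the loops $z$ and $z-\sigma\zeta$
agree where $\gamma\neq0$. Using $H\geq\kappa|z|^2/2$ and completing the
square, we get
\begin{align*}
F_{t'}(z)-F_\gamma(z-\sigma\zeta)
&=-\pi\sigma^2+\int_0^\delta
  \big(\sigma\langle D\zeta(s),z(s)\rangle-t'H(z(s))\big)\,ds\\
&\leq-\pi\sigma^2+\frac{\sigma^2\|D\zeta\|^2}{2\kappa t'}
=-\epsilon\sigma^2,
\end{align*}
where $\epsilon=\pi-2\pi^2/\big(\kappa(t'-t)\big)>0$. By (F3) and
homogeneity,
\[
f_{t'}\big((1-\sigma)v+\sigma\Pi\zeta\big)
\leq(1-\sigma)^2f_\gamma(v)-\epsilon\sigma^2<0
\]
for $v\in X_\gamma$ and $\sigma\in[0,1]$. The radial projection of this
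homotopy to $S$ is the required contraction.
\end{proof}

\subsection{Local homology}

\subsubsection{Basic definitions and facts}
On the open cone $\{f_0>0>f_{t_N}\}$, let $g(v)$ be the unique $t$ with
$f_t(v)=0$. By (F2), $g$ is $C^1$ and invariant under dilations and time
shifts, and $dg(v)$ is a positive multiple of $df_{g(v)}(v)$. The set
$X_t$ is the part of $\{f_0\leq0\}\cup\{g<t\}$ lying in $S$, and
$S\cap g^{-1}[t,t']$ is compact for $0<t<t'<t_N$. The critical set of
$g|_S$ consists of one circle $O_y$ for each closed orbit $y$ of period
$a<t_N$. The critical value is $a$, and $g$ is smooth near $O_y$. Set
\[
V_m(y)=\Ho_{m+q}(X_a\cup O_y,X_a).
\]

We use the standard Morse theory of isolated critical circles; see
\cite{GM2} and \cite[Chap.\ I]{Ch}. It shows that $V^t$ does not change
while $t$ stays outside $\CS$. For $a\in\CS$, write $V^{a\pm}$ for
$V^{a\pm\epsilon}$ with small $\epsilon>0$. Then $V^a=V^{a-}$, and the
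inclusions give an exact sequence
\begin{equation}\label{eq:les}
\cdots\to V_m^{a-}\to V_m^{a+}\to\bigoplus_{\CA(y)=a}V_m(y)
\to V^{a-}_{m-1}\to\cdots .
\end{equation}

Fix $v_0\in O_y$. If $y$ is the $k$th iterate of a prime orbit, the
stabilizer of $v_0$ is generated by the time shift $\tau$ by $1/k$. Let
$B\subset S$ be a slice at $v_0$, that is, a small $\tau$-invariant disk
of codimension one transverse to $O_y$. Then $v_0$ is an isolated
critical point of $g|_B$, and $\tau$ acts on its critical group
\[
K_*(y)=\Ho_*\big(\{g|_B<a\}\cup\{v_0\},\{g|_B<a\}\big).
\]

By the Morse index formula, the Hessian of $f_a$ at $v_0$ has index
$\frac12\dim E+\mu_-(\Gamma_y)$ and nullity
$\dim\ker(\Gamma_y(a)-1)$; see \cite{CZ} and \cite[Sect.\ 6.1]{Lo}. (The
formula is usually stated for large $N$. Raising $N$ by one adds $2n$
positive and $2n$ negative squares, so it holds whenever $a<t_N$.) The
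radial direction and the tangent to $O_y$ lie in the kernel, and the
Hessian of $g$ is a positive multiple of that of $f_a$. By
\eqref{eq:ambient},
\begin{equation}\label{eq:morse}
g|_B\text{ has index $q+\mu_-(y)$ and nullity $\nu(y)$ at $v_0$.}
\end{equation}

We recall two facts from \cite{GM1}; see also \cite[Chap.\ I]{Ch}. First,
the critical group of an isolated critical point of index $\iota$ and
nullity $\nu$ is finite-dimensional and vanishes outside the degrees
$[\iota,\iota+\nu]$. It is one-dimensional if $\nu=0$. Second, adding a
non-degenerate quadratic form of index $p$ in new variables tensors the
critical group, in a natural way, with $\Ho_*(\R^p,\R^p\setminus0)$.

Define the \emph{type numbers} of $y$ by
\[
b_m(y)=\dim\ker\big(1-\tau\ \text{ on }K_{q+\mu_-(y)+m}(y)\big),
\]
and write $b(y)$ for their sequence. Call $y$ \emph{visible} if
$b(y)\neq0$. By \eqref{eq:morse}, $b_m(y)=0$ unless $0\leq m\leq\nu(y)$,
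and $b_0(y)=1$ when $\nu(y)=0$. A neighborhood of $O_y$ is the mapping
torus of $\tau|_B$, so we have the Wang sequence
\[
\cdots\to K_{m+q}(y)\xrightarrow{1-\tau}K_{m+q}(y)\to V_m(y)\to
K_{m+q-1}(y)\xrightarrow{1-\tau}\cdots .
\]
The kernel and the cokernel of $1-\tau$ have equal dimension. Hence
\begin{equation}\label{eq:wang}
\dim V_{\mu_-(y)+m}(y)=b_m(y)+b_{m-1}(y).
\end{equation}
In particular, $b(y)$ does not depend on the slice, and $V(y)$ has Euler
characteristic zero. By \eqref{eq:les} and Lemma \ref{lem:start}, every
$V^t$ is finite-dimensional and
\begin{equation}\label{eq:euler}
\sum_m(-1)^m\dim V^t_m=(-1)^n .
\end{equation}

\subsubsection{Behavior under iterations}
The following is the analogue of the iteration lemma for closed geodesics
in \cite{GM2}.

\begin{Lemma}\label{lem:iterate}
The type numbers do not depend on $N$, and $b(y^k)=b(y)$ whenever
$\nu(y^k)=\nu(y)$.
\end{Lemma}

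\begin{proof}
Let $\nu(y^k)=\nu(y)$ and $N'\geq kN$. We show that $b(y^k)$ computed
with $N'$ equals $b(y)$ computed with $N$. The case $k=1$ gives the first
assertion, and the second then follows.

Split $E'=E^{[k]}\oplus U$ orthogonally and write its points as pairs
$(v,u)$ with $v\in E$. Apply (F4) with $t=g(v)$. This gives a smooth
equivariant map $v\mapsto u(v)\in U$, defined near $O_y$, such that
\[
g'(v,u(v))=kg(v),\qquad \partial_ug'(v,u(v))=0 .
\]
The points $(v,u(v)+u)$ with $v\in B$ and $u$ small project radially onto
a slice for $y^k$. The generator of the stabilizer acts as $\tau$ on $v$
and linearly on $u$. On this slice $g'$ becomes an invariant function
$G(v,u)$ with
\[
G(v,0)=kg(v),\qquad \partial_uG(v,0)=0 .
\]
The Hessian of $G$ at $(v_0,0)$ is therefore block diagonal. By
\eqref{eq:morse} and the hypothesis, it has the same nullity as its
$v$-block. Hence the $u$-block is non-degenerate. By the equivariant
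Morse lemma with parameters, an equivariant change of the variable $u$
brings $G$ to the form $kg(v)+|u_+|^2-|u_-|^2$. Thus, compatibly with the
actions,
\[
K_*(y^k)\cong K_*(y)\otimes\Ho_*(\R^p,\R^p\setminus0),
\]
where $p$ is the difference of the two Morse indices. The last factor is
$\F_2$, so the action on it is trivial. The shift by $p$ is exactly the
one built into the definition of the type numbers.
\end{proof}

\section{Conley--Zehnder index and index recurrence}\label{sec:index}

\subsection{Background}
Long's iteration formula, \cite[Thm.\ 2.1]{LZ} or
\cite[Thm.\ 9.3.1]{Lo}, can be stated as follows. For a closed orbit $x$
there are integers $p$ and $c\geq0$ and a finite multiset
$\Theta\subset(0,1)$ such that
\begin{equation}\label{eq:long}
\mu_-(x^k)=kp-c+\sum_{\theta\in\Theta}\big(2\lceil k\theta\rceil-1\big)
\quad\text{for all }k\in\N .
\end{equation}
Each $e^{2\pi\sqrt{-1}\theta}$ is an eigenvalue of $P_x$, and $c=0$ if
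$\nu(x)=0$. (In terms of splitting numbers, $c=S^+(1)$ and $\theta$ is
repeated $S^-(e^{2\pi\sqrt{-1}\theta})$ times.) The mean index
$\hmu(x)=\lim\mu_-(x^k)/k$ equals $p+2\sum\theta$, and
$\hmu(x^k)=k\hmu(x)$. By \cite[Thm.\ 10.1.2]{Lo},
\[
\hmu(y)-(n-1)\leq\mu_-(y)\leq\mu_-(y)+\nu(y)\leq\hmu(y)+(n-1).
\]
Thus $\hmu>0$ for dynamically convex flows. Together with
\eqref{eq:wang}, these inequalities also show that
\begin{equation}\label{eq:support}
V_m(y)\neq0\quad\Longrightarrow\quad
\hmu(y)-n+1\leq\mu_-(y)\leq m\leq\hmu(y)+n .
\end{equation}

\subsection{Index recurrence}
We need only a simple form of the common index jump theorem of
\cite{LZ}; cf.\ \cite{GG}. Matching the periods and asking for bounded
gaps are ideas from \cite{CGG1}. An unbounded set in $(0,\infty)$ has
\emph{bounded gaps} if it meets every interval in $(0,\infty)$ of some
fixed length.

\begin{Lemma}\label{lem:IR}
Given $Q,\ell_0\in\N$ and $\eta>0$, there is a set $\CT$ with bounded
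gaps and the following property. For each $T\in\CT$ there are integers
$k_j>\ell_0$ and $d_j$, all divisible by $Q$, such that for
$1\leq j\leq r$ and $1\leq\ell\leq\ell_0$:
\begin{itemize}
\item[(IR1)] $|k_ja_j-T|<\eta$ and $|k_j\hmu(x_j)-d_j|<1$;
\item[(IR2)] $\mu_-\big(x_j^{k_j+\ell}\big)=d_j+\mu_-\big(x_j^\ell\big)$;
\item[(IR3)] $\mu_-\big(x_j^{k_j-\ell}\big)\leq
  d_j-\mu_-\big(x_j^\ell\big)$, with equality if $\nu(x_j^\ell)=0$.
\end{itemize}
\end{Lemma}

\section{Proofs of the main results}\label{sec:proofs}
The flow is now assumed to be dynamically convex. We first deduce
Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}, and then
prove the latter.

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
Fix $N$. By Theorem \ref{thm:C}, the space $V^t$ is one-dimensional for
$t\in(0,t_N)\setminus\CS$. Let $h(t)$ be its degree. By
\eqref{eq:euler}, $h(t)\equiv n\pmod2$.

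\begin{Lemma}\label{lem:steps}
Let $a\in\CS$ and $a<t_N$. At most one orbit of period $a$ is visible,
and $h(a+)=h(a-)$ if none is. A visible orbit $y$ of period $a$ has only
one non-zero type number, $b_m(y)=1$. With $\deg y:=\mu_-(y)+m$, either
\begin{itemize}
\item[(i)] $\deg y\equiv n+1\pmod 2$ and $h(a\pm)=\deg y\pm1$, or
\item[(ii)] $\deg y\equiv n\pmod 2$ and $h(a\pm)=\deg y$.
\end{itemize}
If $y$ is prime and $\nu(y)=0$, then \textup{(i)} holds.
\end{Lemma}

\begin{proof}
The map $V^{a-}\to V^{a+}$ is an isomorphism or zero. In the first case
no orbit of period $a$ is visible, by \eqref{eq:les}. In the second case
$\bigoplus V(y)$ is two-dimensional, with generators in degrees $h(a+)$
and $h(a-)+1$. By \eqref{eq:wang}, exactly one type number of exactly one
orbit $y$ is then non-zero, it equals $1$, and
\[
\{h(a+),\,h(a-)+1\}=\{\deg y,\,\deg y+1\}.
\]
Since $h\equiv n\pmod 2$, this gives (i) or (ii).

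For the last assertion, let $\beta$ be the operator of degree one on the
homology of an $S^1$-pair which sweeps a class around the circle action.
It commutes with equivariant maps, and it vanishes on the
one-dimensional space $V^{a+}$. In case (ii), $V^{a+}$ maps onto
$V_{\deg y}(y)$, so $\beta$ vanishes there too. But for a prime orbit, a
neighborhood of $O_y$ is $S^1\times B$ with the action on the first
factor. If also $\nu(y)=0$, then $K(y)=\F_2$, and $\beta$ maps
$V_{\deg y}(y)$ isomorphically onto $V_{\deg y+1}(y)$. This excludes
(ii).
\end{proof}

Call a visible orbit \emph{rising} in case (i). Thus $h$ goes up by $2$
at the period of each rising orbit and is otherwise constant. By Lemma
\ref{lem:iterate}, visibility and degree do not depend on $N$, and we
take $N$ as large as needed.

\subsubsection{Proof of Theorem \ref{thm:A}}
Visible orbits exist by Lemmas \ref{lem:start} and \ref{lem:vanish} and
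\eqref{eq:les}. Let $y=x_j^\ell$ be the one of least period, and let
$a=\CA(y)$. Then $h(a-)=n$, so $\deg y\leq n+1$. On the other hand,
$\deg y\geq\mu_-(y)\geq n+1$. Hence
\begin{equation}\label{eq:first}
\deg y=\mu_-(y)=n+1,\qquad b_0(y)=1 .
\end{equation}

Choose $\eta>0$ such that $2\eta<\min a_i$ and
$(a,a+2\eta)\cap\CS=\emptyset$. Choose an even $Q$ divisible by the
orders of all roots of unity among the eigenvalues of the maps $P_{x_i}$.
Apply Lemma \ref{lem:IR} with $\ell_0=\ell$, fix one $T\in\CT$, and take
$t_N>T+2a$. We claim that for every $i$,
\begin{equation}\label{eq:reflect}
b\big(x_i^{k_i\pm l}\big)=b\big(x_i^l\big)
\quad\text{whenever $l\geq1$ and $k_i\pm l\geq1$.}
\end{equation}
Indeed, $e=\gcd(l,Q)$ divides $l$ and $k_i\pm l$. For an eigenvalue
$\omega$ of $P_{x_i}$, the conditions $\omega^e=1$, $\omega^l=1$ and
$\omega^{k_i\pm l}=1$ are equivalent. So both orbits in
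\eqref{eq:reflect} are iterates of $x_i^e$ with the same nullity as
$x_i^e$, and Lemma \ref{lem:iterate} applies.

Set $y_\pm=x_j^{k_j\pm\ell}$ and $d=d_j$. By \eqref{eq:first} and
\eqref{eq:reflect}, these orbits are visible and
$\deg y_\pm=\mu_-(y_\pm)$. By (IR2) and (IR3),
\begin{equation}\label{eq:ends}
\deg y_-\leq d-n-1,\qquad \deg y_+=d+n+1 .
\end{equation}
Consider the interval
\[
I=\big(\CA(y_-),\CA(y_+)\big)=(k_ja_j-a,\,k_ja_j+a).
\]
By Lemma \ref{lem:steps}, $h\leq d-n$ near the left end of $I$ and
$h\geq d+n$ near its right end. Therefore at least $n$ rising orbits have
their periods in $I$.

Every visible orbit with period in $I$ is one of
$x_1^{k_1},\dots,x_r^{k_r}$. To see this, suppose that
$x_i^{k_i\pm l}$ is such an orbit with $l\geq1$. By (IR1),
$la_i<a+2\eta$, and hence $la_i\leq a$. By \eqref{eq:reflect}, $x_i^l$ is
visible. But $y$ is the only visible orbit of period at most $a$, so
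$x_i^l=y$. Then our orbit is $y_\pm$, whose period is not in $I$. This
contradiction shows that $r\geq n$, proving (M1).

Now let the flow be non-degenerate. Then every orbit is visible and
$\deg=\mu$. By Lemma \ref{lem:steps}, all prime orbits have parity $n+1$.
Equality holds in \eqref{eq:ends} by (IR3), and $d$ is even, so both
$y_\pm$ are rising. Hence $h$ increases by exactly $2n$ across $I$. The
periods of all $x_i^{k_i}$ lie in $I$, because $2\eta<a$. Thus exactly
$n$ of these orbits have parity $n+1$. Since $k_i$ is even, $x_i^{k_i}$
has parity $n+1$ if and only if $x_i$ is non-alternating. This proves
(M2). \qed

\subsubsection{Proof of Theorem \ref{thm:B}}
This deduction is the one in \cite{CGG1}; its second half goes back to
\cite{LLZ}. All orbits are visible, so distinct orbits have distinct
periods by Lemma \ref{lem:steps}. If $x$ is prime of period $a$, then
$-x$ is a closed orbit of the same period, and hence a time shift of $x$.
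The shift has order two, so $x(t+a/2)=-x(t)$. The map $\varphi^{a/2}$ is
odd, and therefore $d\varphi^a=(d\varphi^{a/2})^2$ at $x(0)$. The
negative eigenvalues of the square of a real matrix have even
multiplicity. By \eqref{eq:ambient}, $x$ is non-alternating, and $r=n$ by
(M2). \qed

\subsection{Proof of Theorem \ref{thm:C}}
We prove the theorem for a set of values of $t$ with bounded gaps, and
then pass to fixed point sets.

\emph{Step 1: Recurrence times.} Set
\[
\eta=\tfrac12\min a_j,\qquad
\ell_0=\lceil C/\min a_j\rceil+1,\qquad
R=\ell_0\max\hmu(x_j)+n+1,
\]
and apply Lemma \ref{lem:IR} with an even $Q>2R+1$. Let $T\in\CT$ and
$T'=T+\eta$. By (IR1),
\[
k_ja_j<T'<(k_j+1)a_j\quad\text{for all } j .
\]
We claim that $\dim V^{T'}=1$ for every $N$ with $C<T'<t_N-C$.

An orbit with period in $[T'-C,T'+C]$ has the form $x_j^{k_j+\ell}$ with
$|\ell|\leq\ell_0$. By \eqref{eq:support} and (IR1), its local homology
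lies in degrees within $R$ of $d_j$.

Suppose that $V^{T'}_m\neq0$. By Lemma \ref{lem:vanish}, the maps
$V^{T'-C}\to V^{T'}$ and $V^{T'}\to V^{T'+C}$ are zero. So in degree $m$
the first is not surjective and the second is not injective. By
\eqref{eq:les}, there are orbits
\begin{align*}
y&=x_i^{k_i+\ell}, & -\ell_0&\leq\ell\leq0, & V_m(y)&\neq0,\\
y'&=x_j^{k_j+\ell'}, & 1&\leq\ell'\leq\ell_0, & V_{m+1}(y')&\neq0 .
\end{align*}
Then $|d_i-d_j|\leq2R+1<Q$. Both numbers are multiples of $Q$, so
$d_i=d_j=:d$. By \eqref{eq:support}, (IR1) and the positivity of $\hmu$,
\[
m\leq\hmu(y)+n\leq k_i\hmu(x_i)+n<d+n+1 .
\]
By \eqref{eq:support}, (IR2) and dynamical convexity,
\[
m+1\geq\mu_-(y')=d+\mu_-\big(x_j^{\ell'}\big)\geq d+n+1 .
\]
Hence $m=d+n$, which has the parity of $n$. Thus $V^{T'}$ lies in degrees
of one parity, and \eqref{eq:euler} gives $\dim V^{T'}=1$.

\emph{Step 2: All times.} We use Smith's theorem in the following form;
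see \cite[Chap.\ III]{Br}. If a finite $2$-group acts smoothly on a
manifold with the mod $2$ homology of a sphere, then the fixed point set
is empty or has the mod $2$ homology of a sphere.

Fix $N$ and $t\in(0,t_N)\setminus\CS$. Let $I$ be a compact interval in
$(0,t_N)\setminus\CS$ with $t$ in its interior. The numbers $T'$ from
Step 1 form a set with bounded gaps. So if $k$ is a large power of $2$,
the interval $kI$ contains one of them, and moreover
\[
C<T'<kt_N-C=t_{kN}-C .
\]
By Step 1, $X^{kN}_{T'}$ is a mod $2$ homology sphere. By
\eqref{eq:fixed} and Smith's theorem, so is the non-empty set
$X^N_{T'/k}$. Finally, $T'/k\in I$, and therefore $X^N_t$ has the same
homology as $X^N_{T'/k}$. \qed

\section{Proof of the index recurrence lemma}\label{sec:recurrence}

Recall first that for $\alpha\in\R^s$ and a neighborhood $U$ of $0$ in
$\R^s/\Z^s$, the set of $T>0$ with $T\alpha\in U$ has bounded gaps.
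Indeed, the closure of the image of $\R\alpha$ is compact, so it is
covered by finitely many translates $T_\iota\alpha+U$. Hence for every
$T$ we have $(T-T_\iota)\alpha\in U$ for some $\iota$.

Let $p_j,c_j,\Theta_j$ be the data in \eqref{eq:long} for $x_j$, and let
$\delta>0$ be small. Define $\CT$ to be the set of sufficiently large $T$
for which all the numbers $T/a_j$ and $T\theta/a_j$, $\theta\in\Theta_j$,
are within $\delta$ of $Q\Z$. This set has bounded gaps. Denote the
nearest multiples of $Q$ by $k_j$ and $n_{j\theta}$, respectively, and
put
\[
d_j=k_jp_j+2\sum_{\theta\in\Theta_j}n_{j\theta}\in Q\Z .
\]
Then $k_j>\ell_0$, since $T$ is large, and
$|k_j\theta-n_{j\theta}|<2\delta$. This gives (IR1) when $\delta$ is
small.

For small $\delta$ and $1\leq\ell\leq\ell_0$ we also have
\[
\lceil(k_j\pm\ell)\theta\rceil=n_{j\theta}+\lceil\pm\ell\theta\rceil .
\]
If $\ell\theta\notin\Z$, this holds because $2\delta$ is less than the
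distance from $\ell\theta$ to $\Z$. If $\ell\theta\in\Z$, it holds because
$k_j\theta-n_{j\theta}$ is a small multiple of $1/\ell$, and so is zero.
Substituting the formula with the plus sign in \eqref{eq:long} gives
(IR2). The formula with the minus sign gives
\[
\mu_-\big(x_j^{k_j-\ell}\big)+\mu_-\big(x_j^\ell\big)
=d_j-2c_j-2\,\#\{\theta\in\Theta_j\mid\ell\theta\in\Z\}.
\]
The last two terms are non-positive, and both vanish when
$\nu(x_j^\ell)=0$. This is (IR3). \qed

\end{document}
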